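# A complexity threshold for kernel matrix–vector multiplication in every superconstant dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alman, Chu, Schild and Song related the cost of multiplying by a kernel matrix $f(\|p_i-q_j\|^2)$ to the approximate degree of $f$. Their lower bound needs an analytic kernel, logarithmic dimension, and error $\varepsilon^{\Theta(\log^4 n)}$. We remove the first two restrictions and replace the error by $\varepsilon/\mathrm{poly}(n)$, and usually by $\varepsilon$ itself. The governing quantity is $\binom{d+k}{d}$, where $d$ is the dimension and $k$ is a local approximate degree.

If this quantity is $n^{o(1)}$, the problem takes almost linear time. If it is $n^{\omega(1)}$, the problem is at least as hard as counting orthogonal vectors. If it is $n^{O(1)}$, with $d=O(\log n)$ and inverse-polynomial error, we give an unconditional truly subquadratic algorithm and a converse reduction to counting orthogonal vectors.

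## 1. Introduction

### 1.1 Setting

Logarithms are base 2. A *kernel family* specifies, for each $n$, a dimension $d$, a number $\alpha\ge2$, an accuracy $\varepsilon\in(0,1/2]$, and a function $f:[1,\alpha]\to[-1,1]$. Throughout, $d\to\infty$, the quantities $d,\log\alpha,\log(1/\varepsilon)$ are at most $n^{o(1)}$, and $f$ is $2^{n^{o(1)}}$-Lipschitz. The last condition is used only for rounding.

**Problem $\mathrm{KMV}(\eta)$.** The input consists of $p_1,\dots,p_n,q_1,\dots,q_n\in\mathbb R^d$ with $\|p_i-q_j\|^2\in\{0\}\cup[1,\alpha]$, and $w\in[-1,1]^n$. For every $i$, compute
$$\sum_{j:\,q_j\ne p_i}f(\|p_i-q_j\|^2)\,w_j$$
to additive error $\eta$.

The adjacency product of [ACSS20] is the case $p_i=q_i$, and the Laplacian product takes two such calls. Conversely, our hard instances have squared diameter at most $\alpha$. Their answers can be read off from an adjacency or Laplacian product on all $2n$ points, with weight zero on the $p_i$.

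The *exponent* of a problem is the infimum of those $\theta$ for which a bounded-error randomized algorithm runs in time $n^\theta$ times a polynomial in the bit length of the input numbers.

Our benchmark problem is the following: given $a_1,\dots,a_n,b_1,\dots,b_n\in\{0,1\}^{\lceil c\log n\rceil}$, count for every $i$ the $j$ with $\langle a_i,b_j\rangle=0$. Let $\theta(c)$ be its exponent, and put
$$\theta^*=\sup_c\theta(c)\in[1,2].$$
Allowing weights on the $b_j$ does not change $\theta(c)$, by binary expansion.

The Orthogonal Vectors conjecture (OVC) implies $\theta^*=2$. Earlier lower bounds were stated under SETH. SETH was announced to be false in October 2026, while OVC remains open; see [Chu26]. We therefore state our results unconditionally, in terms of $\theta^*$.

A family is *explicit* if its parameters and a Lipschitz bound are computable in time $n^{o(1)}$, and a piecewise polynomial within $2^{-L}$ of $f$ is computable in time $\mathrm{poly}(L)\,n^{o(1)}$. The usual Gaussian and power kernels are explicit. For explicit families, all our algorithms and reductions are uniform. For other families, all exponents, including $\theta^*$, are taken with $n^{o(1)}$ bits of advice depending only on $n$.

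### 1.2 Previous results

**General kernels.** The main theorem of [ACSS20] (Theorem 1.1, proved in their Section 5) treats analytic $f$ and $d=\Theta(\log n)$. Approximate degree $o(\log n)$ gives time $n^{1+o(1)}$. Distance $\varepsilon$ from polynomials of degree about $d$ gives hardness at error $\varepsilon^{O(d^4)}$. That paper leaves the classification in low dimension open.

**Particular kernels.** Following [BIS17, AA22], Alman and Guan [AG24] sharpened the error for the Gaussian, rational quadratic and $t$-Student kernels.

- For error $2^{-L}$ and $2^{\Theta(\log^*n)}<d<O(\log n/\log\log n)$, they prove hardness when $\log L>\frac{\log n}{d}\cdot\log d\cdot 2^{O(\log^*n)}$. The fast multipole method [GR87] is almost linear when $\log L=o(\log n/d)$.
- For the Gaussian with bounded diameter and $d=\omega(\log n)$, they need error $(\log n)^{-\Theta(\log n)}$.

**Very low dimension.** Saha, Xu and Ye [SXY26], improving [Wil18, Che20], proved hardness of bichromatic closest pair in every superconstant dimension. Their reduction uses integers of $O(\log n\log d/\sqrt d)$ bits. A sharp result for kernels needs $O(\log n/d)$ bits, which we obtain for the counting problem.

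### 1.3 New results

Let $E_k(f;I)$ be the best uniform error on $I$ achievable by a polynomial of degree at most $k$. Cover $[1,\alpha]$ by the intervals
$$I_j=[z_j,2z_j],\qquad z_j=\min\{(4/3)^j,\alpha/2\},\qquad 0\le j\le J:=\lceil\log_{4/3}(\alpha/2)\rceil .$$
Define
$$k=k_f(\varepsilon)=\min\{k\ge0:E_k(f;I_j)\le\varepsilon\text{ for all }j\},\qquad \rho=\frac{\log\binom{d+k}{d}}{\log n}.$$

**Theorem 1.** The following hold for every kernel family.

**(a)** If $\rho\to0$, then $\mathrm{KMV}(n^{1+o(1)}\varepsilon)$ has exponent 1.

**(b)** For every $\delta>0$ there is a constant $C$, depending only on $\delta$, with the following property. If $\rho\ge C$ for all large $n$, then $\mathrm{KMV}(\varepsilon n^{-C})$ has exponent at least $\theta^*-\delta$. If also $k\ge C\log n$, then so does $\mathrm{KMV}(\varepsilon)$.

**(c)** If $\rho=O(1)$, $d=O(\log n)$ and $\varepsilon\ge n^{-O(1)}$, then the exponent of $\mathrm{KMV}(n^{1+o(1)}\varepsilon)$ is strictly less than 2, and is at most $\theta^*$.

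Part (a) uses standard methods. Parts (b) and (c) are the main contributions.

If $d=O(\log n)$ and $\rho\to\infty$, the condition on $k$ in (b) is automatic, because $\binom{d+k}d\le2^{d+k}$. Under OVC, error $\varepsilon$ then requires time $n^{2-o(1)}$.

In the setting of [ACSS20], the theorem gives the following.

**Corollary 2.** Let $d=\Theta(\log n)$ and $\delta>0$. For every sufficiently large constant $C$, if $E_{\lceil C\log n\rceil}(f;[1,\alpha])>\varepsilon$ for all large $n$, then $\mathrm{KMV}(\varepsilon n^{-4C})$ has exponent at least $\theta^*-\delta$.

It also improves the bounds of [AG24] quoted above.

**Corollary 3.** Fix $\sigma>0$, and let $\log n\le L\le n^{o(1)}$.

1. Let $f(z)=z^{-\sigma}$ and $d=O(\log n)$. The exponent of $\mathrm{KMV}(2^{-L})$ is 1 if $d\log(1+L/d)=o(\log n)$. It is at least $\theta^*$ if $d\log(1+L/d)=\omega(\log n)$.
2. Let $f(z)=e^{-z/\alpha}$, the Gaussian of unit diameter. For $d\le\log n/\log\log n$, the exponent of $\mathrm{KMV}(2^{-L})$ is 1 if $\log L=o(\log n/d)$, and at least $\theta^*$ if $\log L=\omega(\log n/d)$. For $d\ge\log^2n$, error $n^{-O_\delta(1)}$ already forces exponent at least $\theta^*-\delta$.
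3. Let $d=\Theta(\log n)$. For $z^{-\sigma}$, and for Gaussians of any bandwidth, $\mathrm{KMV}(n^{-A})$ has exponent below 2 for every constant $A$. For $z^{-\sigma}$, this exponent tends to exactly $\theta^*$ as $A\to\infty$.

By item 3, the hypothesis $\theta^*=2$ is necessary, as well as sufficient, for lower bounds in (b) that approach quadratic time.

Two gaps remain. The errors in the upper and lower bounds differ by a polynomial factor. Also, the case $\rho=\Theta(1)$ is not settled when $d=\omega(\log n)$ or $\varepsilon=n^{-\omega(1)}$.

## 2. Tools

Real numbers are computed to sufficiently many bits, and $n^{o(1)}$ bits always suffice. Randomized subroutines are amplified by taking medians. We use the following classical facts; see [Che66, Riv90] for F1–F3.

**F1.** Interpolation at $k+1$ Chebyshev nodes has Lebesgue constant $O(\log(k+2))$.

**F2 (Chebyshev, Markov).** Suppose $\deg P\le k$ and $|P|\le1$ on $[-1,1]$. Then $|P^{(i)}|\le k^{2i}/i!$ on $[-1,1]$. For $|x|\ge1$,
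$$|P(x)|\le\min\{(2|x|)^k,\ e^{k\sqrt{2(|x|-1)}}\}.$$

**F3 (Jackson).** If $h\in C^r[0,1]$ and $1\le r\le K/2$, then
$$E_K(h;[0,1])\le\frac{(\pi/4)^r\|h^{(r)}\|_\infty}{(K+1)K\cdots(K-r+2)}\le(2/K)^r\|h^{(r)}\|_\infty .$$

**F4 (Steklov means).** Let $h$ be bounded and continuous on $\mathbb R$, and let $Y$ be the mean of $r$ independent uniform variables on $[0,1]$. For $t>0$, the function $u\mapsto\mathbb E\,h(u+tY)$ is $C^r$. For $i\le r$, its $i$th derivative is bounded by $(2r/t)^i\|h\|_\infty$. Indeed, each differentiation turns one average into a difference quotient with step $t/r$.

**F5.** $(1+k/d)^d\le\binom{d+k}d\le(e(1+k/d))^d$, and likewise with $d$ and $k$ exchanged.

Write $\chi(x)=e^{2\pi ix}$. A *unit product* is a function $\varphi(u)\psi(v)$ whose factors have modulus at most 1 and are computable in time $n^{o(1)}$.

**Lemma 4 (small phases).** Fix $A,\gamma>0$. Let $B$ be a sufficiently large constant, let $n$ be large, and let $m\le A\log B\log n$. For $u\in[-1,1]^m$ and $v\in[-1/B,1/B]^m$, the function $\chi(\langle u,v\rangle)$ is uniformly within $n^{-A}$ of a sum of at most $n^\gamma$ unit products.

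*Proof.* Truncate the exponential series below degree $L=\lceil\log n/\sqrt{\log B}\rceil$. Since $m/L\le A\log^{3/2}B$, the error is at most
$$\left(\frac{2\pi em}{BL}\right)^L\le B^{-L/2}\le n^{-A}.$$
Each monomial $u^\mu\cdot(2\pi iv)^\mu/\mu!$ is a unit product. There are at most $\binom{m+L}{L}\le(e(1+A\log^{3/2}B))^L\le n^\gamma$ of them. ∎

## 3. A kernel of high degree simulates a spike

A *mixture* on $I=I_j$ is a function
$$F(t)=\sum_i c_i\,f((1-t)x_i+ty_i),\qquad t\in[0,1],\quad x_i,y_i\in I .$$
Its *size* is the number of terms, and its *mass* is $\sum_i|c_i|$.

**Lemma 5.** Let $U_1,\dots,U_n,V_1,\dots,V_n$ lie in the unit ball of $\mathbb R^{d-3}$, with all $\langle U_i,V_j\rangle\ge0$. Let $F$ be a mixture, and let $w\in\mathbb C^n$ satisfy $\|w\|_\infty\le1$. Then $O(\mathrm{size}(F))$ calls to $\mathrm{KMV}(\eta)$ compute all the sums $\sum_jF(\langle U_i,V_j\rangle)w_j$ to error $O(\eta\cdot\mathrm{mass}(F))$.

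*Proof.* Use one new coordinate for the $U_i$ and another for the $V_j$ to make them unit vectors, without changing any $\langle U_i,V_j\rangle$. For $x,y\in I$ we have $|y-x|\le x$. Put $\tau=\sqrt{|y-x|/2}$ and
$$p=(\tau U,\,0),\qquad q=\big(-\mathrm{sgn}(y-x)\,\tau V,\ \sqrt{x-|y-x|}\big).$$
Then $\|p-q\|^2=x+(y-x)\langle U,V\rangle\in I$. Squared distances within either side are at most $4\tau^2\le\alpha$.

Make two calls for each term of $F$, one for the real part of $w$ and one for the imaginary part. For finite precision, first move $x,y$ very slightly into the interior of $I$, and then round the coordinates more finely. The Lipschitz bound makes the resulting error negligible. ∎

The next lemma replaces the determinant estimates of [ACSS20, AG24].

**Lemma 6 (spike lemma).** Let $r\ge1$ and $K\ge8r$. Let $P$ be the degree-$K$ Chebyshev interpolant of $f$ on $I$, and suppose $M=\max_I|f-P|>0$. For every finite set $\mathcal T\subset[8r/K,1]$ there is a mixture $F$ of size at most $(K+2)(|\mathcal T|+1)$ and mass $O(\log K)/M$ such that
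$$F(0)=1,\qquad |F(t)|\le O(\log K)\,2^{-r}\quad(t\in\mathcal T).$$

*Proof.* Identify $I$ affinely with $[0,1]$. Put $g=f-P$, and choose $x_*$ with $|g(x_*)|\ge M/2$.

For a function $h$, let $\lambda(h)$ be $h(x_*)$ minus the value at $x_*$ of the degree-$K$ Chebyshev interpolant of $h$. By F1, $\lambda$ is a combination of $K+2$ point evaluations with total absolute weight $O(\log K)$. It annihilates polynomials of degree at most $K$, and $\lambda(f)=g(x_*)$.

With $Y$ as in F4, define
$$(T_th)(x)=\mathbb E\,h((1-t)x+tY),\qquad F(t)=\frac{\lambda(T_tf)}{\lambda(f)}.$$
Since $T_0$ is the identity, $F(0)=1$. Since $T_tP$ is a polynomial of degree at most $K$, we have $\lambda(T_tf)=\lambda(T_tg)$. Hence
$$|F(t)|\le O(\log K)\,E_K(T_tg;[0,1])/M .$$

Extend $g$ continuously to $\mathbb R$ with the same supremum. F4 gives $\|(T_tg)^{(r)}\|_\infty\le(2r/t)^rM$. By F3, for $t\ge8r/K$,
$$E_K(T_tg;[0,1])\le\left(\frac{4r}{Kt}\right)^rM\le2^{-r}M .$$

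Finally, $(F(t))_{t\in\mathcal T}$ is the expectation of a continuous function of $Y$ with values in $\mathbb R^{\mathcal T}$. By Carathéodory's theorem, some distribution of $Y$ on at most $|\mathcal T|+1$ points gives the same expectation. The identity $F(0)=1$ holds for every distribution of $Y$. This yields the mixture. ∎

*Computing the mixture.* We will use the lemma with $K$, $|\mathcal T|$ and $\log(1/M)$ all at most $n^{o(1)}$. For an explicit family, replace $f$ by a sufficiently accurate piecewise polynomial. Then $x_*$ and an approximation to $M$ are found by maximizing a piecewise polynomial.

The density of $Y$ and all the integrands above are piecewise polynomial in $Y$, with $n^{o(1)}$ pieces in total. Gauss–Legendre quadrature on each piece is exact and has positive weights, so it can replace Carathéodory's theorem. We obtain a mixture of size $n^{o(1)}$, up to negligible error, in time $n^{o(1)}$. For other families, the mixture is the advice.

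## 4. Proof of Theorem 1(b)

Assume $\delta\le1$. Set $\gamma=\delta/20$, and choose $c\ge1$ with $\theta(c)\ge\theta^*-\delta/2$. We solve the benchmark problem in dimension $m_0=\lceil c\log n\rceil$, using $n^{9\gamma+o(1)}$ calls to KMV and $n^{1+o(1)}$ further time per call. This proves (b).

All constants in this section depend only on $\delta$. The constant $C$ is chosen last.

We will choose integers $B$ and $W$ and a number $\beta\in(0,1)$, in that order. Put
$$d'=\min\{d,\lfloor\log n\rfloor\},\qquad \ell=\left\lfloor\frac{d'-3}{(W+1)^2}\right\rfloor,\qquad s=\left\lceil\frac{m_0}{\ell W}\right\rceil .$$
Since $d'\to\infty$, we have $\ell=\Theta(d')$ and $s=O(\log n/d')$. Pad the vectors with zeros to length $m=\ell Ws\le(c+2)\log n$. View a vector as $\ell$ *blocks*, each consisting of $W$ *words* of $s$ coordinates.

**Step 1: characters.** Independently of the block structure, divide the coordinates into $g=\lceil m/(B-1)\rceil$ groups of size less than $B$. For $\pi\in\{0,\dots,B-1\}^g$, let $a^\pi$ be $a$ with its $i$th group multiplied by $\pi_i$. The inner product within a group vanishes exactly when it vanishes modulo $B$. Therefore
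$$\mathbf 1[\langle a,b\rangle=0]=B^{-g}\sum_\pi\chi(\langle a^\pi,b\rangle/B).$$
For large $B$ there are at most $n^\gamma$ terms.

**Step 2: one integer product per word.** Consider a word with digits $a_0,\dots,a_{s-1}$ from $a^\pi$ and bits $b_0,\dots,b_{s-1}$ from $b$. Define the integers
$$X=\sum_ia_iB^i,\qquad Y=\sum_jb_jB^{s-1-j},$$
both in $[0,B^s)$. In the expansion $XY/B^s=\sum_{i,j}a_ib_jB^{i-j-1}$, the terms with $i>j$ are integers. So
$$\frac{XY}{B^s}\equiv\frac1B\sum_ja_jb_j+\sum_jb_j\vartheta_j\pmod 1,\qquad \vartheta_j=\sum_{i<j}a_iB^{i-j-1}\in[0,1/B).$$
Let $Z_\nu$ be the sum of $XY$ over the words of block $\nu$. Then
$$\chi(\langle a^\pi,b\rangle/B)=\chi\Big(B^{-s}\sum_\nu Z_\nu\Big)\,\chi(-\langle b,\vartheta\rangle),$$
where $\vartheta\in[0,1/B)^m$ depends only on $a^\pi$. Fix $B$ large enough that Lemma 4 approximates the last factor, within $n^{-3}$, by $n^\gamma$ unit products.

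Splitting off the small phases is borrowed from Coppersmith's approximate Fourier transform [Cop94]. A related reduction from orthogonal vectors to Fourier sums appears in [BKM+21].

**Step 3: guessing the block sums.** Enumerate the possible values $\zeta$ of $Z=(Z_1,\dots,Z_\ell)$. Since $0\le Z_\nu<WB^{2s}$, their number is at most
$$(WB^{2s})^\ell\le(WB^2)^{m/W}\le n^\gamma$$
for large $W$. Thus, up to error $n^{-3}$, the function $\mathbf 1[\langle a,b\rangle=0]$ is a sum of at most $n^{3\gamma}$ terms of the form
$$(\text{unit product})\cdot\mathbf 1[Z=\zeta].\tag{1}$$

Fix $\pi$ and $\zeta$. We square by tensoring, as in [Wil18]. For block $\nu$, put
$$u_\nu=(X_1,\dots,X_W,-\zeta_\nu),\qquad v_\nu=(Y_1,\dots,Y_W,1).$$
Both $\|u_\nu\|^4$ and $\|v_\nu\|^4$ are at most $H:=4W^4B^{8s}$. Hence the vectors
$$U(a)=(\ell H)^{-1/2}(u_\nu\otimes u_\nu)_{\nu\le\ell},\qquad V(b)=(\ell H)^{-1/2}(v_\nu\otimes v_\nu)_{\nu\le\ell}$$
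lie in the unit ball of dimension $\ell(W+1)^2\le d-3$. Their inner product is
$$t=\frac1{\ell H}\sum_\nu(Z_\nu-\zeta_\nu)^2\in[0,1],$$
which is a multiple of $1/(\ell H)$.

**Step 4: widening the gap.** Let $N$ be the number of blocks with $Z_\nu\ne\zeta_\nu$, and define
$$Q=\sum_{i\le\beta\ell}(-1)^i\binom Ni=\sum_{S\subseteq[\ell],\,|S|\le\beta\ell}(-1)^{|S|}\prod_{\nu\in S}\mathbf 1[Z_\nu\ne\zeta_\nu].$$
There are three cases:

- If $N=0$, then $Q=1$ and $t=0$.
- If $1\le N\le\beta\ell$, then $Q=0$.
- If $N>\beta\ell$, then $|Q|\le2^\ell\le n$ and $t>\beta/H$.

Enumerating $S$ and the bits of $b$ in the blocks of $S$ writes $Q$ as a sum of at most $2^{\beta m}\sum_{i\le\beta\ell}\binom\ell i$ unit products. For small $\beta$, this number is at most $n^\gamma$.

**Step 5: applying the spike.** Put $r=\lceil5\log n\rceil$ and $K=\lceil8rH/\beta\rceil$. Since $n^{1/d'}\ge2$ and $\log n\le d'n^{1/d'}$, there is a constant $C_1$ with
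$$K\le d'\,n^{C_1/d'}=n^{o(1)}.\tag{2}$$
Let $P_j$ be the degree-$K$ Chebyshev interpolant of $f$ on $I_j$, and let $M=\max_j\max_{I_j}|f-P_j|$.

*Claim. If $\varepsilon n^{-C}\le\eta\le M$, then $n^{9\gamma+o(1)}$ calls to $\mathrm{KMV}(\eta)$ solve the benchmark problem.*

Apply Lemma 6 on an interval attaining $M$, with $\mathcal T$ the set of multiples of $1/(\ell H)$ in $[\beta/H,1]$. The resulting mixture $F$ has size $n^{o(1)}$ and mass $n^{o(1)}/M$. By Step 4,
$$\big|\mathbf 1[Z=\zeta]-Q\,F(t)\big|\le n^{-4+o(1)}.$$
Substitute this into (1). Up to error $O(n^{-3})$, the function $\mathbf 1[\langle a,b\rangle=0]$ becomes a sum of at most $n^{4\gamma}$ terms
$$\varphi(a)\,\psi(b)\,F(\langle U(a),V(b)\rangle),\qquad|\varphi|,|\psi|\le1 .$$
Lemma 5 therefore computes all $n$ counts to error $n^{4\gamma+o(1)}$, using $n^{4\gamma+o(1)}$ calls.

To make the counts exact, let $G=\lceil n^{5\gamma}\rceil$ and split the $b_j$ into $O(G)$ batches of size at most $n/G$. Run the procedure on each batch with every vector repeated $G$ times, padding with copies of weight zero. After division by $G$ the error is $o(1)$, so rounding gives the exact counts for that batch. This proves the claim.

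**The case $k>K$.** Here $M\ge\max_jE_K(f;I_j)>\varepsilon$, so the claim applies with $\eta=\varepsilon$.

This covers the second assertion of (b), for the following reasons.

- If $d\le\log n$, then $\rho\ge C\ge C_1+3$ and F5 give $k\ge d(n^{C/d}/e-1)>d\,n^{C_1/d}\ge K$.
- If $d>\log n$, then (2) gives $K\le C_2\log n$ for a constant $C_2$. So $k\ge C\log n$ implies $k>K$ when $C>C_2$.

**The case $k\le K$.** Now $d>\log n$ and $1\le k\le K\le C_2\log n$, and the oracle has error $\eta=\varepsilon n^{-C}$. If $M\ge\eta$, the claim applies. It remains to treat $M\le2\eta$. The two ranges overlap, so $M$ need only be known approximately.

By F5, for large $C$,
$$1+d/k\ge n^{C/k}/e\ge6\cdot2^{m_0/k}.$$
Hence $k\,2^{\lceil m_0/k\rceil}\le d-3$. Let $h\le k$ be the least positive integer for which $R:=h\,2^{\lceil m_0/h\rceil}\le d-3$.

Split the coordinates into $h$ blocks of length $\lceil m_0/h\rceil$, padding with zeros. Encode each block of $b$ by the indicator vector of its bit pattern. Encode each block of $a$ by the indicator vector of the set of patterns not orthogonal to it. Dividing by $\sqrt R$ gives vectors in the unit ball of $\mathbb R^R$. Their inner product is $t=N/R$, where $N$ is the number of nonorthogonal blocks. Therefore
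$$\mathbf 1[\langle a,b\rangle=0]=\Gamma(t):=\prod_{i=1}^h(1-Rt/i).$$
The absolute values of the coefficients of $\Gamma$ sum to at most $2^{m_0+h}\binom{2h}h=n^{O(1)}$.

Since $h\le k$, some $I_j$ has $E_{h-1}(f;I_j)>\varepsilon$. Identify this interval with $[0,1]$, and write $P_j(z)=\sum_u\pi_uz^u$. Since $M\le\varepsilon/2$, we have $\sum_{u\ge h}|\pi_u|\ge\varepsilon/2$. So $|\pi_u|\ge\varepsilon/(2K)$ for some $u\in[h,K]$. Such a pair $j,u$ can be found by inspecting the coefficients.

The coefficient of $x^{u-i}y^i$ in $P_j((1-t)x+ty)$ is
$$\pi_u\binom ui t^i(1-t)^{u-i}.$$
By Lagrange interpolation, this coefficient is a combination of the values at $(x,y)\in\{0,1/K,\dots,1\}^2$. The weights do not depend on $t$, and their absolute values sum to $2^{O(K)}$. Moreover, for $v\le u$,
$$t^v=\sum_{i=v}^u\binom{u-v}{i-v}t^i(1-t)^{u-i}.$$
It follows that $\Gamma$ is a mixture formed with $P_j$ in place of $f$. Its size is $(K+1)^2$ and its mass is at most $n^{C_3}/\varepsilon$, where $C_3$ does not depend on $C$.

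Replacing $P_j$ by $f$ changes this mixture by at most $2n^{C_3-C}$. For $C\ge C_3+2$, Lemma 5 gives all the counts to error $o(1)$, using $n^{o(1)}$ calls. ∎

## 5. Proof of Theorem 1(a)

In this section and the next, $P_j$ denotes the degree-$k$ Chebyshev interpolant of $f$ on $I_j$. By F1, its error is at most $\varepsilon'=O(\varepsilon\log(k+2))$. For an explicit family, use the first degree at which the interpolants achieve such a bound. That degree is at most $k$.

A polynomial of degree $k$ in $\|p-q\|^2$ has degree at most $2k$ in $p$. Its matrix therefore has an explicit factorization of rank $\binom{d+2k}d\le n^{2\rho}$. Also, $2^{\min(d,k)}\le n^\rho$ by F5.

**Suppose $k\le d$.** On $[z_j,\frac32z_j]\subseteq I_{j-1}\cap I_j$ we have $|P_j-P_{j-1}|\le2\varepsilon'$. By F2, $|P_j-P_{j-1}|\le2\cdot10^k\varepsilon'$ on $[0,z_j]$.

Given $z\in[1,\alpha]$, take the largest $j$ with $z_j\le z$. Then $z\in I_j$, and telescoping from $P_j$ to $P_J$ gives
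$$|f(z)-P_J(z)|\le(1+2J\cdot10^k)\,\varepsilon'.\tag{3}$$
The right side is $n^{o(1)}\varepsilon$. Multiply by the low-rank matrix of $P_J$. Then subtract the contributions of coincident points, which are found by sorting.

**Suppose $k>d$.** We follow the fast multipole method. Enclose the points in a cube of side $O(\sqrt\alpha)$ and subdivide it dyadically. Call two cells of the same diameter $\Delta$ *near* if their centers are within $10\Delta$. The integer offset between near cells has $\ell_1$-norm at most $10d$, so each cell is near $2^{O(d)}$ cells.

Assign each pair $p_i\ne q_j$ to the first level at which its two cells are not near. This happens within $O(\log(\alpha d))$ levels. The pairs are thereby partitioned into rectangles, and each point belongs to $2^{O(d)}$ rectangles per level.

Within a rectangle, squared distances vary by a factor of at most $(11/9)^2<3/2$. They therefore lie in a single $I_j$, and we use the factorization of $P_j$. The total time is $2^{O(d)}n^{1+O(\rho)+o(1)}=n^{1+o(1)}$. ∎

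## 6. Proof of Theorem 1(c)

### 6.1 Fourier sums

**Lemma 7.** Fix $A\ge1$. The input consists of $x_1,\dots,x_n\in[0,1)^d$, $y_1,\dots,y_n\in[-T,T]^d$, and complex weights $|w_j|\le1$, where $T\ge2$ and $T^d\le n^A$. The problem of computing all the sums $\sum_j\chi(\langle x_i,y_j\rangle)w_j$ to error $n^{-A}$ has exponent at most $\theta^*$, and strictly less than 2.

*Proof.* Fix $\gamma>0$, take a large integer constant $B$, and put $L=\lceil\log(TB)\rceil$. For each coordinate $\mu$ and each $\nu\le L$, write
$$x_\mu=\sum_{\nu=1}^La_{\mu\nu}2^{-\nu}+2^{-L}x'_\mu,\qquad 2^{-\nu}y_\mu\equiv b_{\mu\nu}/B+\vartheta_{\mu\nu}\pmod1 .$$
Here $a_{\mu\nu}\in\{0,1\}$, $x'_\mu\in[0,1)$, $b_{\mu\nu}\in\{0,\dots,B-1\}$ and $\vartheta_{\mu\nu}\in[0,1/B)$. Then
$$\chi(\langle x,y\rangle)=\chi(\langle a,b\rangle/B)\cdot\chi\big(\langle a,\vartheta\rangle+\langle x',2^{-L}y\rangle\big).\tag{4}$$

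The second factor has dimension $d(L+1)\le4A\log B\log n$. By Lemma 4, we may replace it by $n^\gamma$ unit products, with error $n^{-A-2}$.

For the first factor, unary encoding gives $\langle a,b\rangle=\langle\bar a,\bar b\rangle$ for Boolean vectors $\bar a,\bar b$ of length $m=O(\log n)$. Pad them so that $m\ge\log n$.

*The exponent is at most $\theta^*$.* We use a guessing argument in the style of [CW19]. Divide the $m$ coordinates into groups of size $W$, and enumerate the inner products of all groups. For a large constant $W$, there are $(W+1)^{\lceil m/W\rceil}\le n^\gamma$ guesses. Each guess determines the first factor of (4).

Encode each group of $\bar b$ by the indicator of its pattern. Encode each group of $\bar a$ by the indicator of the patterns that would contradict the guess. The guess is correct exactly when these vectors, of length $O(\log n)$, are orthogonal. So $n^{2\gamma}$ weighted benchmark instances suffice, and the exponent is at most $\theta^*+2\gamma$. Now let $\gamma\to0$.

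*The exponent is below 2.* Take $\gamma=0.05$. We use the sampling and interpolation idea of [AW15] and the batch evaluation of [AWY15].

Sample $\lceil\beta m\rceil$ coordinates independently and uniformly, and let $\hat z$ be the resulting unbiased estimate of $z=\langle\bar a,\bar b\rangle$. By Hoeffding's inequality, $|\hat z-z|\le\beta m$ except with probability $2n^{-2\beta^3}$. Replace $\chi(z/B)$ by the polynomial in $z$, of degree at most $2\beta m$, that interpolates it at the integers within $\beta m$ of $\hat z$.

Condition on the sampled bits of both vectors, and expand the polynomial multilinearly in the products $\bar a_i\bar b_i$. This gives an explicit factorization of rank at most
$$4^{\lceil\beta m\rceil}\sum_{i\le2\beta m}\binom mi\le n^{0.05}$$
for a small constant $\beta$. Including the second factor of (4), we obtain a random factored matrix of rank at most $n^{0.1}$. Each of its entries is accurate to $O(n^{-A-2})$, except with probability $2n^{-2\beta^3}$.

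Divide the columns into groups of size $G=\lceil n^{\beta^3}\rceil$. The weighted sums for all pairs (row, group) form a product of an $n\times n^{0.1}$ matrix and an $n^{0.1}\times\lceil n/G\rceil$ matrix. Coppersmith [Cop82] multiplies $N\times N^{0.17}$ by $N^{0.17}\times N$ matrices in $N^{2+o(1)}$ operations. Our product therefore takes time $n^{2+o(1)}/G$.

By a union bound, each group sum is accurate with probability $1-o(1)$. Repeat $O(\log n)$ times, take medians of the real and imaginary parts of each group sum, and add the groups. The total time is $n^{2-\beta^3+o(1)}$. ∎

### 6.2 From kernels to Fourier sums

Choose a constant $A\ge1$ with $\rho\le A$, $d\le A\log n$ and $\varepsilon\ge n^{-A}$. Put
$$D=\lceil(A+1)\log n\rceil,\qquad\kappa=2+k/D.$$
By F5, $\kappa^d\le n^{O(1)}$. Since $d\to\infty$, both $\kappa$ and $k$ are at most $n^{o(1)}$.

**Separating the scales.** Apply F4, with $r=D$ and $t=1/2$, to the ramp that rises linearly from 0 to 1 on $[1/2,1]$. This gives a nondecreasing piecewise polynomial $S\in C^D$. It equals 0 on $(-\infty,0]$, equals 1 on $[1,\infty)$, and satisfies $|S^{(i)}|\le(4D)^i$ for $i\le D$. Define
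$$S_0(z)=S(1+\kappa^2(z-1)),\qquad S_j(z)=S(2(z/z_j-1))\quad(1\le j\le J),\qquad S_{J+1}(z)=S(\kappa^2(z/\alpha-1)).$$

The functions $\psi_j=S_j-S_{j+1}$, for $0\le j\le J$, are nonnegative and sum to 1 on $[1,\alpha]$. Within $[1,\alpha]$, the function $\psi_j$ vanishes outside $I_j$. So $\sum_jP_j\psi_j$ is within $\varepsilon'$ of $f$ on $[1,\alpha]$, and it vanishes at 0.

Since $J\le n^{o(1)}$, it suffices to handle one $j$. Scale the points by $z_j^{-1/2}$, so that the kernel becomes
$$g(u)=P_j(z_ju)\,\psi_j(z_ju).$$
This function is supported in $[1-\kappa^{-2},\,2+2\kappa^{-2}]\subseteq[3/4,5/2]$.

On the first of these intervals, F2 bounds $P_j(z_ju)$ by $O(\log(k+2))\,e^{O(k/\kappa)}=2^{O(D)}$. It bounds the $i$th derivative there by
$$2^{O(D)}(2k^2)^i/i!\le2^{O(D)}(2D\kappa^2)^i,$$
where we used $D^i/i!\le e^D$. Leibniz's rule now gives, for a constant $A_1$,
$$\|g\|_\infty\le n^{O(1)},\qquad\|g^{(D)}\|_\infty\le(A_1D\kappa^2)^D.\tag{5}$$

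**Localizing.** Fix $\gamma\in(0,1/4)$. Choose a constant $\beta>0$ so small that $\mathbb Z^d$ has at most $n^\gamma$ vectors of $\ell_1$-norm at most $2\beta D$. This is possible because their number is at most $\binom{2D+\lfloor2\beta D\rfloor}{2D}$.

Take a uniformly shifted grid of side $h=R/\sqrt D$, where $R\ge2/\beta$ is a large constant. Call two cells *linked* if their distance is at most 2 and their integer offset has $\ell_1$-norm at most $2\beta D$.

Suppose $\|p-q\|\le2$, and put $\delta_\mu=|p_\mu-q_\mu|/h$. Then $\sum_\mu\delta_\mu\le2D/R\le\beta D$. In coordinate $\mu$, the offset between the cells of $p$ and $q$ has absolute value $\lfloor\delta_\mu\rfloor+\xi_\mu$. The $\xi_\mu$ are independent Bernoulli variables with means at most $\delta_\mu$. By the Chernoff bound, for large $R$,
$$\Pr\Big[\sum_\mu\xi_\mu\ge\beta D\Big]\le\Big(\frac{2e}{\beta R}\Big)^{\beta D}\le n^{-3}.$$
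So, with probability at least $1-1/n$, every pair with a nonzero kernel value lies in linked cells.

**Expanding in characters.** Each cell has diameter at most $R$. Squared distances between points in linked cells therefore lie in $[0,\Pi]$, where $\Pi=(2R+2)^2$.

Expand $g$ in a Fourier series on $[0,\Pi]$. Since $g$ vanishes near both endpoints, we may integrate by parts $D$ times. With $K=\lceil\Pi A_1D\kappa^2\rceil=n^{o(1)}$, the bound (5) gives
$$|\hat g(\nu)|\le\big(K/(2|\nu|)\big)^D\qquad(\nu\neq0).$$
Truncating to $|\nu|\le K$ causes error at most $2K2^{-D}\le\varepsilon$. The retained coefficients have modulus $n^{O(1)}$. They are computable in time $n^{o(1)}$, because $g$ is piecewise polynomial.

Fix two linked cells with corners $p_0$ and $q_0$. Write $p=p_0+hx$ and $q=q_0+hy$, with $x,y\in[0,1)^d$. Up to unimodular factors depending on $p$ alone or on $q$ alone,
$$\chi(\nu\|p-q\|^2/\Pi)\quad\text{equals}\quad\chi\big(\langle x,\,-2\nu h^2y/\Pi\rangle\big).$$
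This is a Fourier sum with $T=O(\kappa^2)$, so $T^d\le n^{O(1)}$. Inverse-polynomial accuracy suffices.

**Running time.** Each linked pair of nonempty cells gives a rectangular submatrix, with side lengths $s\le s'$. These rectangles are disjoint, and each point lies in at most $n^\gamma$ of them. Hence
$$\sum s'\le2n^{1+\gamma},\qquad\sum ss'\le n^2 .$$

Evaluate the rectangles with $s<n^\gamma$ directly, in total time $n^{1+2\gamma+o(1)}$.

Cut every other rectangle into $O(s'/s)$ squares of side $s$, padding with zero weights. Since $s\ge n^\gamma$, Lemma 7 applies to all these squares with a single constant. It gives time $s^\phi n^{o(1)}$ per square, for some $\phi\in[1,2)$ with $\phi\le\theta^*+\gamma$. Up to a factor $n^{o(1)}$, the total is
$$\sum s's^{\phi-1}\le\min\{2n^{\phi+\gamma},\ n^{2-\gamma(2-\phi)}\}.$$
The second bound shows that the exponent is below 2. Letting $\gamma\to0$ in the first shows that it is at most $\theta^*$. ∎

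## 7. Proofs of the corollaries

**Corollary 2.** The argument for (3) applies to any degree $K$ and to best approximants. It gives
$$E_K(f;[1,\alpha])\le(1+2J\cdot10^K)\max_jE_K(f;I_j).$$
For $K=\lceil C\log n\rceil$ and large $n$, the factor is at most $n^{4C}$. Hence $k_f(\varepsilon n^{-4C})>K$. By F5, the corresponding $\rho$ is at least $d\log(1+K/d)/\log n$, which is arbitrarily large when $C$ is large. Apply the second assertion of Theorem 1(b). ∎

For an analytic $f$ on $[0,1]$, as in [ACSS20], apply the corollary to $f(z/\alpha)$ with $\alpha=n/\varepsilon$. By F2, discarding $[0,1/\alpha]$ changes $E_K$ by only $O(K^2/\alpha)=o(\varepsilon)$.

**Corollary 3.** We use Bernstein's classical formula: for $f\in C^{k+1}(I)$, there is $\xi\in I$ with
$$E_k(f;I)=2(|I|/4)^{k+1}\,|f^{(k+1)}(\xi)|/(k+1)! .$$
It gives the following estimates.

- For $z^{-\sigma}$, the largest error is on $I_0$, and it lies between $8^{-k}k^{-O(1)}$ and $4^{-k}k^{O(1)}$. So $k_f(2^{-L})=\Theta(L)$.
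- For any Gaussian, the inequality $u^{k+1}e^{-u}\le(k+1)!$ gives $E_k(f;I_j)\le4^{-k}$. So $k_f(2^{-L})=O(L)$.
- For $e^{-z/\alpha}$, we have $E_k(f;I_J)\ge2e^{-1}8^{-k-1}/(k+1)!$. So $k_f(2^{-L})=\Omega(L/\log L)$.

For the upper bounds, take $\varepsilon$ to be $n^{-2}$ times the desired error. This changes $L$ by at most a constant factor.

*Item 1.* Here $L/d=\Omega(1)$, so F5 gives $\rho\log n=\Theta(d\log(1+L/d))$. Apply Theorem 1(a) and (b).

*Item 2.* We have $\rho\log n\le d\log(k+1)=O(d\log L)$, which gives the easy case. If $\log L=\omega(\log n/d)$ and $d\le\log n/\log\log n$, then $k/d\ge\sqrt L$ for large $n$, and so $\rho\to\infty$. If $d\ge\log^2n$ and $\varepsilon=n^{-A}$, then $k=\Omega(A\log n/\log\log n)$, and F5 gives $\rho=\Omega(A)$. In both cases, apply Theorem 1(b).

*Item 3.* Here $k=O(\log n)$, so Theorem 1(c) applies. For $z^{-\sigma}$ we also have $k=\Omega(A\log n)$. Theorem 1(b) then gives exponent at least $\theta^*-\delta$ for all sufficiently large $A$. ∎
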